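# The maximum energy of integral circulant graphs of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum energy of an integral circulant graph of order $n$, and all maximising divisor sets, for every odd $n$ that is not a prime power. Together with the prime-power theorem of Sander and Sander, this solves the problem for all odd orders. In particular, it proves Roldán's conjecture in full. We also find the maximum for a family of even orders with arbitrarily many prime factors.

## 1. Introduction

Let $\mathcal D$ be a set of proper divisors of $n$. The integral circulant graph $\mathrm{ICG}_n(\mathcal D)$ has vertex set $\mathbb Z/n\mathbb Z$, with $u\sim v$ when $\gcd(u-v,n)\in\mathcal D$. Its energy $\mathcal E$ is the sum of the absolute values of its eigenvalues. Let $\mathcal E_{\max}(n)$ be the maximum of $\mathcal E$ over all $\mathcal D$.

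Write $\Omega$ for the number of prime factors counted with multiplicity. Let $\mathcal D_{\rm even}$ and $\mathcal D_{\rm odd}$ be the sets of **proper** divisors of $n$ with $\Omega$ even and odd, respectively. Define multiplicative functions $d$ and $\gamma$ by
$$d(p^k)=(2k+1)p^k+4\sum_{j=0}^{k-1}(-1)^{k-j}(j+1)p^j,\qquad \gamma(p^k)=\frac{p^k(p-1)+2(-1)^k}{p+1}.$$

**Theorem 1.** *Let $n>1$ be odd.*

*(a) If $\Omega(n)$ is odd, then $\mathcal E_{\max}(n)=\frac12(n+d(n))$. The only maximiser is $\mathcal D_{\rm even}$.*

*(b) If $\Omega(n)$ is even and $n$ is not a prime power, then $\mathcal E_{\max}(n)=\frac12(n+d(n))-\gamma(n)$. The maximisers are exactly $\mathcal D_{\rm even}$ and $\mathcal D_{\rm odd}$.*

**Theorem 2.** *If $n\equiv4\pmod 8$ and the exponent of $3$ in $n$ is even (possibly zero), then $\mathcal E_{\max}(n)=\frac12(n+d(n))$.*

**Previous results.**

- Sander and Sander [4] determined the maximum and all maximisers for prime powers.
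- Roldán [3] conjectured that $\mathcal D_{\rm even}$ is the unique maximiser for $n=p^2q^3$, where $p,q$ are distinct odd primes.
- Jiang and Yang [1] proved (a) when every prime with odd exponent is at least $5$.
- Jiang and Yang [2] then proved (b) when $n$ has exactly two prime factors, both at least $5$.

**What is new.** Part (a) removes the restriction on the prime $3$ from [1]. This settles the remaining case $q=3$ of Roldán's conjecture. Part (b) is new for all orders with at least three prime factors, and for two-prime orders divisible by $3$. Theorem 2 is new for $n>4$. We do not treat other even orders.

**Method.** We use the tensor model and centring of [1] and the cut formulation of [2], both rederived in Section 2. The proof in [1] rests on an $\ell_2$-contraction that fails for odd powers of $3$. We factor each prime-power transform into two-point steps and show that, for $p\ge5$, these steps contract a whole class of convex potentials. Non-quadratic potentials in this class absorb the prime $3$. They also drive an induction on the number of primes, which gives the sharp stability estimate needed for (b).

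## 2. Reduction to a cut problem

### The matrices

For a prime $p$ and $k\ge1$, put $q=1/p$. For $g=(g_0,\dots,g_k)$ define
$$m_k=g_k,\qquad m_i=(1-q)g_i-qm_{i+1}\quad(i<k).\tag{1}$$
Define the matrix $B=B_{p,k}$ by
$$(Bg)_0=m_0,\qquad (Bg)_{i+1}=(1-q)(g_i+m_{i+1})\quad(i<k).$$
Put $\chi_0=1$ and $\chi_j=1-q$ for $j\ge1$. The nonzero entries of $B$ are
$$B_{j,j-1}=1-q,\qquad B_{ji}=\chi_j\chi_{k-i}(-q)^{i-j}\quad(i\ge j).$$
Thus $B_{ji}=B_{k-i,k-j}$. The absolute row sums are $1$ in row $0$ and $2(1-q)$ in every other row.

Let $\nu_0=1$ and $\nu_{j+1}=1-q-q\nu_j$, so that
$$\nu_j=\frac{1-q+2q(-q)^j}{1+q}.$$
The column sums $\alpha_i$ and row sums $\beta_j$ of $B$ are
$$\alpha_i=(1-q)(1+\nu_i)\quad(i<k),\qquad\alpha_k=\nu_k,\qquad\beta_j=\alpha_{k-j}.$$
We have $p^k\nu_k=\gamma(p^k)$, and summation gives $p^k\sum_i\alpha_i=d(p^k)$, as in [1, §3.1].

For odd $p$,
$$1-2q=\nu_1\le\nu_j\le\nu_2=1-2q+2q^2\qquad(j\ge1).$$
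It follows that $\alpha_i>\nu_k$ for $i<k$, and that
$$\sum_i\alpha_i>3\nu_k,\qquad\text{with}\quad\sum_i\alpha_i>5\nu_k\ \text{ if }p\ge5,\ k\ge2.\tag{2}$$
For $p=3$ the sequence $\nu_j$ is $1,\frac13,\frac59,\frac{13}{27},\frac{41}{81},\dots$, which converges to $\frac12$ from alternate sides.

For $n=\prod p^{k_p}$, let $B=\bigotimes B_{p,k_p}$. It is indexed by $I=\prod\{0,\dots,k_p\}$, with extreme indices $\mathbf 0$ and $\mathbf k$. Its column sums $\alpha$ and row sums $\beta$ are products of those above. We write $\alpha(A)=\sum_{\mathbf i\in A}\alpha_{\mathbf i}$, and likewise for $\beta$. Put
$$\tau=\alpha(I)=d(n)/n,\qquad\delta=\alpha_{\mathbf k}=\beta_{\mathbf 0}=\gamma(n)/n,\qquad P=\operatorname{diag}(\beta)^{-1}B.$$

### Cuts

For sign vectors $z,y\in\{\pm1\}^I$ define
$$\operatorname{cut}(z,y)=\tfrac12(\tau-z^{\mathsf T}By),\qquad \operatorname{def}(y)=\min_z\operatorname{cut}(z,y)=\tfrac12(\tau-\|By\|_1).$$
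The cut is unchanged if we exchange $z$ and $y$ and reverse all indices. We call this *symmetry*. It is also unchanged if we negate both vectors.

For odd $n$, if $z$ is constant and $y\ne z$, then
$$\operatorname{cut}(z,y)=\alpha(\{y\ne z\})\ge\delta,\tag{3}$$
with equality exactly when $\{y\ne z\}=\{\mathbf k\}$.

Call $n$ *exceptional* if $n=3^ap$, where $a\ge2$ is even and $p\ge5$ is prime. Exceptional numbers have odd $\Omega$.

**Theorem 3.** *Let $n>1$ be odd, and let $z,y$ be nonconstant sign vectors.*

*(a) $\operatorname{def}(y)>0$.*

*(b) If $n$ is neither a prime power nor exceptional, then $\operatorname{cut}(z,y)>\delta$. Consequently, by (3), $\operatorname{def}(y)\ge\delta$.*

### Proof of Theorem 1 from Theorem 3

The eigenvalues of $\mathrm{ICG}_n(\mathcal D)$ are $\sum_{e\in\mathcal D}c_{n/e}(t)$ for $t\in\mathbb Z/n\mathbb Z$, where $c$ denotes the Ramanujan sum [5]. Exactly $\prod\varphi(p^{j_p})$ residues $t$ have $\gcd(t,n)=\prod p^{k_p-j_p}$. The prime-power formula for Ramanujan sums gives
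$$\varphi(p^j)\,c_{p^{k-i}}(p^{k-j})=p^k(-1)^{i+j}(B_{p,k})_{ji}.$$
Let $x\in\{0,1\}^I$ be the indicator of $\mathcal D$, and let $S=\operatorname{diag}((-1)^{\sum_p i_p})$. By multiplicativity, $\mathcal E=n\|BSx\|_1$.

Put $y=S(2x-\mathbf 1)$. The condition $n\notin\mathcal D$ becomes $y_{\mathbf k}=-(-1)^{\Omega(n)}$. By (1), $BS\mathbf 1=e_{\mathbf 0}$. Also $|(By)_{\mathbf 0}|\le1$. Hence, for every $n>1$,
$$\frac{2\mathcal E}{n}=\|e_{\mathbf 0}+By\|_1=1+\tau-2\min_{z_{\mathbf 0}=1}\operatorname{cut}(z,y).\tag{4}$$

If $\Omega(n)$ is odd, then $y_{\mathbf k}=1$. The minimum in (4) is zero for $y=\mathbf 1$, which encodes $\mathcal D_{\rm even}$. It is positive for every other admissible $y$, by Theorem 3(a).

Under the hypotheses of Theorem 1(b), we have $y_{\mathbf k}=-1$ and $z_{\mathbf 0}=1$. By Theorem 3(b), (3) and symmetry, the cut is at least $\delta$. Equality holds exactly when $(z,y)$ is $(\mathbf 1,\mathbf 1-2e_{\mathbf k})$ or $(-\mathbf 1+2e_{\mathbf 0},-\mathbf 1)$. These two vectors $y$ encode $\mathcal D_{\rm even}$ and $\mathcal D_{\rm odd}$. ∎

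Sections 3–6 prove Theorem 3. All primes in those sections are odd. We write $t_\pm=\max(\pm t,0)$.

## 3. An $\ell_1$ identity

For $B=B_{p,k}$ and real $g$, put
$$L_i=\alpha_i|g_i|+\nu_{i+1}|m_{i+1}|-(1-q)|g_i+m_{i+1}|-\nu_i|m_i|\qquad(i<k).$$
Telescoping gives
$$\|Bg\|_1=\sum_{i\le k}\alpha_i|g_i|-\sum_{i<k}L_i.\tag{5}$$
With $s=|g_i|$ and $t=|m_{i+1}|$, substitution of (1) gives
$$L_i=\begin{cases}-2q\nu_i\,(t-(p-1)s)_+,&g_im_{i+1}\ge0,\\ 2(1-q)\min(s,t)-2q\nu_it,&g_im_{i+1}<0.\end{cases}\tag{6}$$
In both cases,
$$L_i\ge-2q\nu_i\,(|m_{i+1}|-(p-1)|g_i|)_+.\tag{7}$$

If $g=x$ is a sign vector, then $m_j$ has the sign of $x_j$, and $r_j:=|m_j|$ lies in $[\nu_1,1]$. Let $J(x)=\{j:x_{j-1}\ne x_j\}$. By (5) and (6),
$$\operatorname{def}(x)=\sum_{j\in J(x)}\nu_jr_j.\tag{8}$$
Thus $\operatorname{def}(x)\ge\nu_1^2\ge\nu_k/5$ for nonconstant $x$. This proves Theorem 3 for prime powers.

### Slices

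Let $n=n'p^k$ with $p\nmid n'$. Primed symbols refer to $n'$, while $q,\nu_i,\alpha_i$ refer to $p^k$. Thus $\delta=\nu_k\delta'$.

Split $y$ and $z$ into slices $y_i,z_i\in\{\pm1\}^{I'}$ for $0\le i\le k$. Put $g_i=B'y_i$, and define vectors $m_i$ by (1). Then $|m_i(u)|\le M_u$, where $M_u$ is the absolute sum of row $u$ of $B'$.

Telescoping gives $\operatorname{cut}(z,y)=\sum_{i=-1}^kT_i$, where
$$2T_{-1}=\|m_0\|_1-\langle z_0,m_0\rangle\ge0,\qquad T_k=\nu_k\operatorname{def}'(y_k),$$
$$2T_i=\alpha_i\tau'+\nu_{i+1}\|m_{i+1}\|_1-(1-q)\langle z_{i+1},g_i+m_{i+1}\rangle-\nu_i\|m_i\|_1\quad(0\le i<k).$$
By (7), for $0\le i<k$,
$$T_i\ge\alpha_i\operatorname{def}'(y_i)-q\nu_i\sum_u\big(|m_{i+1}(u)|-(p-1)|g_i(u)|\big)_+.\tag{9}$$

## 4. Convex potentials

### Two-point steps

Recursion (1) computes $P_{p,k}g$ in steps $i=k-1,\dots,0$. At step $i$, put $\nu=\nu_i$ and $\mu=\nu_{k-1-i}$. The step replaces two weighted numbers by two others:

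| | value | weight |
|---|---|---|
| input | $a=g_i$ | $\alpha_i=q(p-1)(1+\nu)$ |
| input | $b=m_{i+1}/\mu$ | $\nu_{i+1}\mu=q\mu(p-1-\nu)$ |
| output | $s=(Pg)_{i+1}=\dfrac{a+\mu b}{1+\mu}$ | $\beta_{i+1}=q(p-1)(1+\mu)$ |
| output | $t=\dfrac{m_i}{\nu_{k-i}}=\dfrac{(p-1)a-\mu b}{p-1-\mu}$ | $\nu\,\nu_{k-i}=q\nu(p-1-\mu)$ |

The output $t$, with its weight, is the input $b$ of the next step. The first $b$ is $g_k$, with weight $\alpha_k$. The last $t$ is $(Pg)_0$, with weight $\beta_0$.

Put $h(x)=\dfrac{p-1-x}{x(1+x)}$ and $Q(x)=\frac12(1+x^2)$.

**Lemma 4.** *Let $\Phi$ be $C^1$ and piecewise quadratic, with $\Phi''>0$. If $\sup\Phi''/\inf\Phi''\le h(\mu)h(\nu)$, the step does not increase the weighted sum of the values of $\Phi$.*

*For $\Phi=Q$, every step changes this sum by exactly*
$$\kappa\,\beta_{i+1}(s-a)^2,\qquad\kappa=\frac{(1+\mu)(1+\nu)-p}{2\mu(p-1-\mu)}.\tag{10}$$

*Proof.* The case $a=b$ is trivial. After an affine substitution we may take $a=0$ and $b=1$, so that $t<0<s<1$. Divide all weights by $q$.

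The step preserves the total weight and the first moment. By Taylor's formula in Peano-kernel form, the input sum minus the output sum is $\int K\Phi''$. Here $K(x)$ is the same difference computed for the function $(\,\cdot-x)_+$.

The kernel $K$ vanishes outside $(t,1)$ and is linear between consecutive points of $t,0,s,1$. We have
$$K(0)=-\mu\nu,\qquad K(s)=\frac{\mu(p-1-\nu)}{1+\mu},$$
and $K$ changes sign at $\mu\nu/(p-1+\mu\nu)$. Its positive and negative parts are therefore triangles, with areas
$$\int K_+=\frac{\mu(p-1)(p-1-\nu)}{2(1+\mu)(p-1+\mu\nu)},\qquad \int K_-=\frac{\mu^2\nu(1+\nu)(p-1)}{2(p-1-\mu)(p-1+\mu\nu)}.$$
Their ratio is $h(\mu)h(\nu)$, which proves the first claim. Their difference gives (10). ∎

The function $h$ decreases on $(0,1]$, so $h(\mu)h(\nu)\ge(p-2)^2/4$. If $p=5$ and $k\ge2$, then $h(\mu)h(\nu)\ge h(1)h(17/25)>4$. Consequently
$$\sum_j\beta_j\Phi((P_{p,k}g)_j)\le\sum_i\alpha_i\Phi(g_i)\qquad\text{for all real }g\tag{11}$$
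in each of the following cases:

- $p\ge5$, and the curvature ratio $\sup\Phi''/\inf\Phi''$ is at most $9/4$;
- $p\ge5$, $p^k\ne5$, and the curvature ratio is at most $4$.

### Choice of potentials

For $0<\lambda\le\frac12$ and $c>0$, put $\sigma=(1-\lambda)/\lambda$. Define $\Phi_{\lambda,c}(x)=|x|+\psi(x)$, where
$$\psi(x)=\begin{cases}\frac1{2\sigma}(1-|x|)^2+\frac12\left(\sigma-\frac1\sigma\right)(\lambda-|x|)_+^2,&|x|\le1,\\ c(|x|-1)^2,&|x|\ge1.\end{cases}$$
The function $\Phi_{\lambda,c}$ is even, convex and $C^1$. It satisfies $\Phi(0)=\lambda$ and $\Phi(1)=\Phi'(1)=1$. Its second derivative takes the values $\sigma$, $1/\sigma$ and $2c$. Moreover,
$$\psi(x)\ge(\lambda-|x|)_+\ \text{ for all }x,\qquad \psi(x)\le\lambda(1-|x|)^2\ \text{ for }|x|\le1.$$
The first bound follows from $\Phi\ge\Phi(0)$, and the second from $(\lambda-|x|)_+\le\lambda(1-|x|)$.

Assign a potential $\Phi_u=|\cdot|+\psi_u$ to each row $u\in I$ as follows. Here $u_3$ is the coordinate of $u$ at the prime $3$.

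| case | $(\lambda,c)$ | curvature ratio |
|---|---|---|
| the exponent of $3$ in $n$ is not $1$ | $(3/7,\,3/7)$ | $16/9$ |
| the exponent is $1$ and $u_3=0$ | $(1/2,\,1/8)$ | $4$ |
| the exponent is $1$ and $u_3=1$ | $(1/3,\,1/4)$ | $4$ |

In every case $\Phi_u''\ge\frac14$.

**Proposition 5.** *For odd $n$ and every sign vector $y$, we have $\sum_u\beta_u\Phi_u((Py)_u)\le\tau$. Equivalently,*
$$\sum_u\beta_u\psi_u((Py)_u)\le2\operatorname{def}(y).\tag{12}$$
*In particular, $\operatorname{def}(y)\ge0$.*

*Proof.* Apply the tensor factors of $P$ one at a time, in increasing order of the primes. The potential depends only on the coordinate at $3$, so (11) applies along each line in any other direction. It therefore suffices to treat $n=1$, $n=3^k$ and $n=15$. The first case is trivial.

*Case $n=3^k$ with $k\ge2$.* In each step at least one of $\mu,\nu$ is at most $5/9$.

- If both are, then $\kappa<0$.
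- If $\mu=1$, then $\kappa\le1/18$.
- If $\nu=1$, then $\kappa=\dfrac{2\mu-1}{2\mu(2-\mu)}\le\dfrac9{130}$.

Hence $\kappa\le1/14$ in every step. Since $a=\pm1$ and $|m_{i+1}|\le1$, we have $as\ge0$, so $(s-a)^2=(|s|-1)^2$. Summing (10) gives
$$\sum_j\beta_j\Big[Q((Py)_j)-\tfrac1{14}(|(Py)_j|-1)^2\Big]\le\tau.$$
This suffices, because $Q(x)-\frac1{14}(|x|-1)^2=|x|+\frac37(|x|-1)^2\ge\Phi_{3/7,3/7}(x)$.

*Case $n=3$.* Write $\Phi_0=\Phi_{1/2,1/8}$ and $\Phi_1=\Phi_{1/3,1/4}$. The vector $Py$ is $\pm(1,1)$ or $\pm(3,0)$, and $3\beta=(1,4)$. The first vector gives equality. For the second, $\Phi_0(3)+4\Phi_1(0)=29/6<5=3\tau$.

*Case $n=15$.* After applying $P_{3,1}$ we have two vectors $a,b\in\{\pm(1,1),\pm(3,0)\}$, one for each value of the coordinate at $5$. We must show that
$$F_0+4F_1\le55,\qquad\text{where}\quad F_j=8\Phi_j\Big(\frac{a_j+b_j}2\Big)+3\Phi_j\Big(\frac{4a_j-b_j}3\Big).$$
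Up to a global sign, the values of $F_0+4F_1$ are:

| | $b=(1,1)$ | $b=(-1,-1)$ | $b=(3,0)$ | $b=(-3,0)$ |
|---|---|---|---|---|
| $a=(1,1)$ | $55$ | $247/6$ | $53$ | $50$ |
| $a=(3,0)$ | $54$ | $97/2$ | $319/6$ | $119/3$ |

All are at most $55$. ∎

## 5. Two primes

**Proposition 6.** *Theorem 3 holds when $n$ has two distinct prime factors. If $n=3^ap$ is exceptional and $y$ is nonconstant, the following also hold.*

*(i) If $a\ge4$, then $\operatorname{def}(y)\ge\frac{39}{41}\delta$. If also $p=5$, then $\operatorname{def}(y)\ge\delta$.*

*(ii) If $a=2$, then $\operatorname{def}(y)\ge\delta$ unless $y_0=y_1=\pm(-1,1,1)$. These two* special *vectors have $\operatorname{def}(y)>\frac35\delta$, and every entry of $Py$ has modulus at least $\frac12$.*

*Proof.* Write $n=n'p^k$, where $n'=(p')^a$ and $p'<p$, and use the slice notation. Thus $p\ge5$, $M_0=1$, and $M_j=2(1-q')$ for $j\ge1$. By (3), it suffices to examine nonconstant $z,y$ with $\operatorname{cut}(z,y)\le\delta$. Fix such a pair.

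**Step 1: every $T_i$ is nonnegative.** For a sign vector $x$ on $I'$, with $r_j$ as in (8), put
$$X(x)=\sum_j\big(M_j-4|(B'x)_j|\big)_+,\qquad \eta(x)=\sum_{j\in J(x)}\nu'_j\min(r_j,\tfrac12).$$
We have $|(B'x)_0|\ge\frac13$. For $j\ge1$ we have $|(B'x)_j|=(1-q')(1\mp r_j)$, with the minus sign exactly when $j\in J(x)$. Since $1-q'\le2\nu'_j$,
$$X(x)=\sum_{j\in J(x)}(1-q')(4r_j-2)_+\le8\sum_{j\in J(x)}\nu'_j(r_j-\tfrac12)_+\le4\operatorname{def}'(x).\tag{13}$$
For $i<k$ we have $q\nu_i\le\alpha_i/8$. Hence (8), (9), (13) and the definition of $T_k$ give
$$T_i\ge\alpha_i\,\eta(y_i)\ge0\qquad(0\le i\le k).\tag{14}$$

We also record an identity. Suppose that $z_i=\mathbf 1$, and that either $i=0$ or $y_{i-1}=\mathbf 1$. Then
$$T_{i-1}=\tfrac12\nu_i\big(\|m_i\|_1-\langle\mathbf 1,m_i\rangle\big).\tag{15}$$
For $i=0$ this is the definition. For $i\ge1$ it follows by substitution, because $4\beta'_j>M_j$ makes $m_{i-1}=(1-q)\beta'-qm_i$ entrywise positive.

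**Step 2: if $i<k$ and one of $z_i,z_{i+1}$ is constant, then $y_i$ equals it.** Put $\nu=\nu_i$. For real $g,m$ with $|m|\le M$, and $E=2q\nu(M-(p-1)g_+)_+$, we have
$$\nu_{i+1}|m|-(1-q)m-\nu|(1-q)g-qm|\ge-\nu(1-q)|g|-E,\tag{16}$$
$$\nu_{i+1}|m|+q\nu m-(1-q)|g+m|\ge-(1-q)|g|-E.\tag{17}$$
The triangle inequality gives (16) for $m\le0$ and (17) for $m\ge0$. For the other sign of $m$, each follows from (7) when $g\ge0$. When $g<0$, each becomes an identity on replacing $E$ by $2q\nu|m|\le E$.

We may take the constant slice to be $\mathbf 1$. Suppose that $A=\{y_i=-1\}$ is nonempty. Put
$$f=\operatorname{def}'(y_i)\le\alpha'(A),\qquad Y=\sum_j\big(M_j-(p-1)g_i(j)_+\big)_+.$$
If $z_{i+1}=\mathbf 1$, summing (16) over the rows gives $T_i\ge(1-q)(\alpha'(A)+\nu f)-q\nu Y$. Hence
$$\operatorname{cut}(z,y)\ge(1-q)(\nu\alpha'(A)+f)-q\nu Y.\tag{18}$$
We show below that (18) is impossible, which proves the claim for $z_{i+1}$.

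If instead $z_i=\mathbf 1$, that claim shows that $i=0$ or $y_{i-1}=\mathbf 1$. Then (15) and (17), applied to $T_{i-1}+T_i$, give (18) again.

It remains to refute (18). The entry $g_i(0)$ can be negative only if $0\in A$, and $g_i(j+1)$ only if $j\in A$. The nonnegative entries contribute at most $X(y_i)\le(p-1)f$ to $Y$. So (18) implies
$$\operatorname{cut}(z,y)\ge(1-q)\big(\nu W+(1-\nu)f\big),\qquad W=\sum_{j\in A}v_j,$$
where
$$v_0=\alpha'_0-\frac{3-2q'}{p-1},\qquad v_j=\alpha'_j-\frac{2(1-q')}{p-1}\quad(0<j<a),\qquad v_a=\delta'.$$
If $p'=3$, then $v_0\ge\frac34\ge\frac{27}{20}\delta'$, and $v_j\ge\frac59\ge\delta'$ for $0<j<a$. If $p'\ge5$, then $p\ge7$, so $v_0\ge\frac32-\frac53q'$ and $v_j\ge2(1-q')(\frac56-q')$ for $0<j<a$. Both of these bounds exceed $\frac{27}{20}\nu'_2\ge\frac{27}{20}\delta'$.

One of the following therefore holds.

- $|A|\ge2$. Then $W\ge2\delta'$.
- $A=\{a\}$. Then $W=f=\delta'$.
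- $p'=3$ and $A=\{j\}$ with $0<j<a$. Then $W\ge\delta'$. Also $r_j\ge\frac79$, so (8) gives $f\ge\frac13(\frac79+\frac13)\ge\frac23\delta'$.
- $A$ is any other singleton. Then $W\ge\frac{27}{20}\delta'$ and $f\ge\frac15\delta'$.

Since $\nu\ge1-2q$ and $q\le\frac15$, each case gives $\nu W+(1-\nu)f\ge(1-\frac23q)\delta'$. But $(1-q)(1-\frac23q)>\nu_2\ge\nu_k$. Thus $\operatorname{cut}(z,y)>\delta$, a contradiction.

**Step 3: no slice is constant.** Arrange the slices as $z_0,y_0,z_1,\dots,z_k,y_k$, and suppose one is constant. By Step 2 and symmetry, all slices other than $z_0$ and $y_k$ equal it. Take this constant to be $\mathbf 1$. Then $z_0\ne\mathbf 1$ and $y_k\ne\mathbf 1$.

By (15),
$$T_{k-1}+T_k=\nu_k\,\alpha'(\{y_k=-1\})\ge\delta.$$
Also $m_0$ is entrywise positive, so $T_{-1}>0$. This contradicts $\operatorname{cut}(z,y)\le\delta$.

**Step 4: conclusion.** By Step 3 and (14),
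$$\operatorname{cut}(z,y)\ge\eta_*\sum_i\alpha_i,$$
where $\eta_*$ is the minimum of $\eta$ on nonconstant sign vectors. The largest $j\in J(x)$ has $r_j=\nu'_{a-j}$. Hence
$$\eta_*\ge\min_{1\le j\le a}\nu'_j\min(\nu'_{a-j},\tfrac12).$$
For $p'\ge5$ this is at least $\nu'_1/2>\delta'/3$. For $p'=3$ it is at least $\frac13\min(\nu'_{a-1},\frac12)$: the indices $j=1,a-1,a$ are immediate, and the others give at least $(13/27)^2>\frac16$. So for $p'=3$,
$$\eta_*>\tfrac13\delta'\ \ (a\text{ odd}),\qquad\eta_*\ge\tfrac15\delta'\ \ (a=2),\qquad\eta_*\ge\tfrac{13}{41}\delta'\ \ (a\ge4\text{ even}).$$
By (2), these bounds contradict $\operatorname{cut}(z,y)\le\delta$ unless $n$ is exceptional. They also give (i), since $\sum_i\alpha_i=\frac{11}3\nu_1$ when $p^k=5$.

Finally, let $n=9p$.

- If $2\in J(y_0)$, then $T_0\ge\alpha_0\delta'/2>\delta$.
- If $2\in J(y_1)$, then $T_1\ge\delta$ and $T_0>0$.

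So both slices are $\pm(-1,1,1)$. If $y_0=-y_1$, then $\|By\|_1=\|B'y_0\|_1\le\tau'$, which gives $\operatorname{def}(y)\ge\nu_1\tau'>\delta$. If $y_0=y_1$, then $\operatorname{def}(y)=\frac19\sum_i\alpha_i>\frac35\delta$, and the entries of $Py$ have moduli $\frac75$, $\frac12$ and $1$. ∎

## 6. Three or more primes

We use induction on the number of distinct prime factors. Let $n=n'p^k$ have at least three, and let $p\ge7$ be the largest. By induction and Proposition 6, every nonconstant sign vector $x$ on $I'$ satisfies one of the following:

- $\operatorname{def}'(x)\ge\delta'$;
- $p\ge11$ and $\operatorname{def}'(x)\ge\frac{39}{41}\delta'$;
- $n'$ is $9$ times a prime and $x$ is special.

**Lemma 7.** *If $y_l$ is nonconstant for some $l<k$, then $\operatorname{cut}(z,y)>\delta$ for every $z$.*

*Proof.* **Case 1: $p\ge11$, or $p=7$ and $9\mid n'$.**

Choose numbers $(U_i,V_i)$ for $0\le i<k$ as follows.

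| | $i<l$ | $i\ge l$ |
|---|---|---|
| $p=7$ | $(12,\,3/4)$ | $(29/5,\,5)$ |
| $p\ge11$ | $(20,\,1)$ | $(15/2,\,8)$ |

For every potential $\Phi_{\lambda,c}$ assigned to a row of $B'$, these satisfy
$$U_i\le2(p-1),\qquad U_i\lambda\ge2+\frac1{V_ic}.$$

Fix a row $u$ and put $G_i=g_i(u)/\beta'_u$. By (1),
$$\frac{|m_{i+1}(u)|}{\beta'_u}\le\sum_{j>i}\theta_{ij}|G_j|,\qquad\theta_{ij}=\chi_{k-j}q^{j-i-1},\qquad\sum_{j>i}\theta_{ij}=1.$$
The AM–GM inequality gives $2|G_j|\le2+1/(V_ic)+V_i\psi_u(G_j)$. Together with $\psi_u(G_i)\ge(\lambda-|G_i|)_+$, this yields
$$2\Big(\frac{|m_{i+1}(u)|}{\beta'_u}-(p-1)|G_i|\Big)_+\le U_i\psi_u(G_i)+V_i\sum_{j>i}\theta_{ij}\psi_u(G_j).\tag{19}$$
If $y_l$ is special, then $2(p-1)|G_l|\ge6\ge2+1/(V_lc)$. In that case (19) also holds with $U_l=0$, and we use this value.

Multiply (19) by $\beta'_u$, sum over $u$, and apply (12) and (9). We obtain
$$\operatorname{cut}(z,y)\ge q\sum_{j=0}^kw_j\operatorname{def}'(y_j),$$
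where
$$w_j=(p-1)(1+\nu_j)-U_j\nu_j-\sum_{i<j}V_i\nu_i\theta_{ij}\quad(j<k),\qquad w_k=p\nu_k-\sum_{i<k}V_i\nu_i\theta_{ik}.$$
Induction on $j$ gives
$$\sum_{i<j}\nu_iq^{j-i-1}=\frac{1-\nu_j}{2q}\le1.$$
Hence $w_j\ge\frac12(p-1)(1-\nu_j)\ge0$ for $j<l$, and $w_j\ge p-2-V_l\ge0$ for $j>l$.

It remains to bound $w_l$. Recall that $p\nu_k\le p-2+2q$.

- If $p=7$, then $w_l\ge6+\frac15\cdot\frac57-\frac34\cdot\frac67=\frac{11}2>p\nu_k$.
- If $p\ge11$, then $w_l\ge p-2+\frac9{11}(p-\frac{17}2)>\frac{11}{10}p\nu_k>\frac{41}{39}p\nu_k$.
- If $y_l$ is special, then $w_l\ge2p-5+2q>\frac53p\nu_k$.

In each case $qw_l\operatorname{def}'(y_l)>\nu_k\delta'=\delta$.

**Case 2: $p=7$ and $n'=3\cdot5^b$.**

Put $\Psi(x)=\sum_u(M_u/6-|(B'x)_u|)_+$. By (9), for $0\le i<k$,
$$T_i\ge\tfrac67\Big[(1-\nu_i)\operatorname{def}'(y_i)+\nu_i\big(2\operatorname{def}'(y_i)-\Psi(y_i)\big)\Big].$$
For constant $x$ we have $\Psi(x)=0$, since $\beta'_u\ge M_u/5$. We claim that for nonconstant $x$,
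$$2\operatorname{def}'(x)-\Psi(x)\ge\tfrac{19}{90}.\tag{20}$$
Since $\delta'\le\frac{17}{75}$, this bound exceeds $\frac9{10}\delta'$. The claim therefore makes every $T_i$ nonnegative and gives $T_l\ge\frac{27}{35}\delta'>\frac{37}{49}\delta'\ge\delta$, as required.

In the proof of (20), the symbols $\alpha_i,\nu_i,m_i,L_i$ refer to $5^b$. Applying $B_{3,1}$ to $x$ produces two sequences $\xi$ and $\frac43\zeta$, indexed by $0\le i\le b$. Let $N$ be the set of $i$ at which $x$ is nonconstant in the coordinate at $3$. Then $(|\xi_i|,|\zeta_i|)$ is $(1,0)$ on $N$ and $(\frac13,1)$ off $N$.

For $g\in\{\xi,\zeta\}$ put
$$K_i(g)=\tfrac45\big(\tfrac13-|g_i+m_{i+1}|\big)_+-L_i,\qquad K_*(g)=\big(\tfrac16-|m_0|\big)_+.$$
By (5), the left side of (20) equals
$$\tfrac23\sum_{i\in N}\alpha_i-\sum_{i<b}\Big(K_i(\xi)+\tfrac43K_i(\zeta)\Big)-K_*(\xi)-\tfrac43K_*(\zeta).\tag{21}$$
With $t=|m_{i+1}|\le1$, formula (6) gives the following bounds.

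- If $g_i=0$, then $K_i\le\frac45(\frac13-t)_++\frac25t\le\frac25$.
- If $g_i\ne0$ and $g_im_{i+1}\ge0$, then $K_i=0$.
- If $g_im_{i+1}<0$ and $t\le|g_i|$, then $K_i\le\frac45t-\frac65t=-\frac25t$.
- If $g_im_{i+1}<0$ and $t>|g_i|=\frac13$, then $K_i\le\frac45(\frac23-t)_+-\frac8{15}+\frac25t\le0$.

So indices outside $N$ contribute nonnegatively to (21). An index $i\in N$ contributes at least $\frac8{15}\nu_i\ge\frac8{25}$ if $i<b$, and at least $\frac25$ if $i=b$.

The term $\frac43K_*(\zeta)$ is at most $\frac29$ and vanishes unless $0\in N$. Charging it to index $0$ leaves that index a contribution of at least $\frac8{15}-\frac29=\frac{14}{45}$.

If $N$ is empty, then $\zeta$ is a nonconstant sign vector. At a sign change we have $t\ge\frac35$, so that index contributes at least $\frac43\cdot\frac25\cdot\frac35=\frac8{25}$.

Finally, $K_*(\xi)\le\frac1{10}$, because $|m_0|\ge\frac4{15}-\frac15$ for $g=\xi$. So (21) is at least $\frac{14}{45}-\frac1{10}=\frac{19}{90}$. ∎

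### Completion of the proof of Theorem 3

Suppose that $z,y$ are nonconstant and $\operatorname{cut}(z,y)\le\delta$. By Lemma 7 and symmetry, all slices other than $z_0$ and $y_k$ are constant. These two remaining slices interact with each other only through the entry $(B_{p,k})_{0k}=(-q)^k$.

*Suppose first that the constant slices do not all have the same sign.* Put $\bar z_j=\langle\beta',z_j\rangle/\tau'$ and $\bar y_i=\langle\alpha',y_i\rangle/\tau'$. Proposition 5 gives $|z_0^{\mathsf T}B'y_k|\le\tau'$, so
$$z^{\mathsf T}By\le\tau'\,\bar z^{\mathsf T}B_{p,k}\,\bar y+2q^k\tau'.$$
The form $\bar z^{\mathsf T}B_{p,k}\bar y$ is a convex combination of its four values at $\bar z_0,\bar y_k\in\{\pm1\}$. By (3), (8) and symmetry, each of the four corresponding cuts for $p^k$ is at least $\nu_1^2$. Using (2),
$$\operatorname{cut}(z,y)\ge(\nu_1^2-q)\tau'\ge\tfrac{18}{49}\tau'>\delta'>\delta,$$
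a contradiction.

*Now suppose that they all have the same sign, say $+1$.* The sets $A=\{y_k=-1\}$ and $C=\{z_0=-1\}$ are nonempty. With $w=P'\mathbf 1_A$,
$$\operatorname{cut}(z,y)=\nu_k\big(\alpha'(A)+\beta'(C)\big)-2(-q)^k\sum_{u\in C}\beta'_uw_u.$$
Since $\Phi_u''\ge\frac14$, we have $\Phi_u(1-2w_u)\ge1-2w_u+\frac12w_u^2$. Also $\sum_u\beta'_uw_u=\alpha'(A)$. Proposition 5, applied to $y_k$, therefore gives $\sum_u\beta'_uw_u^2\le4\alpha'(A)$. As $|w_u|\le1+w_u^2/4$,
$$\Big|\sum_{u\in C}\beta'_uw_u\Big|\le\beta'(C)+\alpha'(A).$$
Both $\alpha'(A)$ and $\beta'(C)$ are at least $\delta'$, and $\nu_k\ge1-2q>4q$. Hence
$$\operatorname{cut}(z,y)\ge2(\nu_k-2q)\delta'>\delta.$$
This contradiction proves Theorem 3, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

For every odd prime dividing $n$, each step of Section 4 satisfies $(1+\mu)(1+\nu)\le p$. This is clear for $p\ge5$. For $p=3$ the exponent $k$ is even, so one of the indices $i$ and $k-1-i$ is odd, and one of $\mu,\nu$ is less than $\frac12$. By (10), each odd prime-power factor satisfies
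$$\sum_j\beta_j(Pg)_j^2\le\sum_i\alpha_ig_i^2\qquad\text{for all real }g.\tag{22}$$

For the factor $4$ we have $\alpha=(1,\frac12,\frac12)$ and $\beta=(\frac12,\frac12,1)$, and
$$B_{2,2}\,g=\tfrac12(g_0-m_1,\ g_0+m_1,\ g_1+g_2),\qquad m_1=\tfrac12(g_1-g_2).$$
So (22) holds with equality for this factor.

Applying (22) in each coordinate gives $\sum_u\beta_u(Py)_u^2\le\tau$ for every sign vector $y$. By Cauchy–Schwarz, $\|By\|_1\le\tau$. Then (4) gives $2\mathcal E\le n+d(n)$.

Both $y=\mathbf 1$ and $y=(1,-1,-1)\otimes\mathbf 1$ satisfy $\|By\|_1=\tau$ and $(By)_{\mathbf 0}>0$. Their entries at $\mathbf k$ are opposite, so one of them encodes a set of proper divisors. That set attains the bound. ∎
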